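# Regulating Oligopolistic Competition without Transfers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the regulation of competing firms with privately known costs when demand is elastic and the regulator can pay no subsidy and collect no tax. Under conditions on the curvature of demand and the slope of the cost densities, no mechanism outperforms price competition under yardstick price caps. If firms are symmetric and the hazard rate of costs is increasing, ordinary Bertrand competition under one fixed cap is efficient. This cap rises with the number of firms. For general demand, we give a necessary and sufficient condition for unregulated Bertrand competition to be efficient.

**JEL classification:** D44, D82, L13, L51
**Keywords:** regulation, price caps, delegation, mechanism design

## 1 Introduction

Baron and Myerson (1982) show how to regulate a monopolist with private costs, and Yang and Zentefis (2023) extend their solution to oligopoly. In the latter solution, firms compete on price, face caps that depend on their rivals' prices, and pay or receive lump sums. The lump sums are what induce firms to post the right prices, yet regulators often have no power to make them. For a monopolist, regulation without transfers is a delegation problem, and Amador and Bagwell (2022) give conditions under which a price cap solves it. To our knowledge, the problem with competing firms and elastic demand has remained open, although a candidate answer goes back to Demsetz (1968): let the firm that offers the lowest price serve the market.

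In this paper, we solve that problem under conditions on demand curvature and cost densities. The regulator may design any game among the firms, assign customers, dictate prices, randomize, and impose wasteful spending. A firm's only income is its sales revenue. Theorem 1 shows that price competition under yardstick caps, with nothing added, is efficient even when firms differ in their demands, fixed costs and cost distributions. Theorem 2 solves the symmetric case explicitly: Bertrand competition under a single cap is efficient, and under a strict version of our conditions it is the only efficient outcome. Theorem 3 drops the curvature and density conditions and characterizes when no regulation is needed at all.

Myerson's (1981) method does not apply directly. Without transfers, information rents must be paid through markups, so the allocation has to finance the rent of every type separately. We attach a shadow price to each type's rent. The best price for a type is then a Ramsey price that depends on its own cost alone, which is why firms can simply post prices. The resulting score takes the place of virtual surplus, but it depends on equilibrium prices and has no closed form. The main step is to show that it nevertheless decreases in cost. We derive this from a bound on the rate at which Bertrand competitors pass costs through to prices.

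Earlier work on regulation with restricted transfers treats one firm (Alonso and Matouschek 2008; Amador and Bagwell 2022; Kolotilin and Zapechelnyuk 2025; Wei and Zou 2025). Our multiplier follows the Lagrangian approach of Amador and Bagwell (2013). Hansen (1988) and Spulber (1995) study price competition with private costs, and Hansen compares it with a second-price auction, whereas we compare it with every mechanism. Riordan and Sappington (1987) design franchise auctions with transfers. Saban and Weintraub (2021) study suppliers paid only through unit prices. Total demand is inelastic in their main model, and they give conditions under which the restriction to unit prices is then costless.

Section 2 presents the model and Section 3 the main results. Sections 4 and 5 prove them. Section 6 gives an example and properties of the cap. Section 7 treats general demand and horizontal differentiation, and Section 8 concludes. Remaining proofs are in the Appendix.

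## 2 Model

### 2.1 Primitives

There are $N\ge1$ firms. Firm $i$ has a private marginal cost $\theta_i$ and a known fixed cost $f_i\ge0$, incurred only if it operates. Marginal costs are independent. The distribution $G_i$ of $\theta_i$ has a positive, continuously differentiable density $g_i$ on $\Theta_i=[\underline\theta_i,\overline\theta_i]\subset\mathbb R_+$. We drop the firm index when no confusion can arise.

There is a unit mass of consumers. If offered good $i$ at price $p\ge 0$, they buy $D_i(p)$ and obtain surplus $S_i(p)=\int_p^\infty D_i<\infty$. Demand is continuous, is $C^3$ with $D'<0$ on $[0,\bar v)$, and vanishes from $\bar v\le\infty$ on. Let
$$\pi(p,\theta)=(p-\theta)D(p)-f,\qquad \mu(p)=-\frac{D(p)}{D'(p)},\qquad \rho(p)=\frac1{1-\mu'(p)}.$$
Thus $\mu$ is the monopoly markup and $\rho$ is the monopoly pass-through rate.

We maintain that $\mu'<1$ and that every type could earn a positive profit as a monopolist. Profit is then concave in quantity and single-peaked in price, with an increasing maximizer $p^m(\theta)$. For any cost $w$ that can break even at a price below $\bar v$, let $p^0(w)$ be the lowest such price, and let
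$$\eta(w)=S(p^0(w))/D(p^0(w))$$
be consumer surplus per unit sold at that price.

Firms are *symmetric* if they sell the same good and have the same $f$ and $G$.

### 2.2 Indirect Mechanisms

A mechanism gives each firm a set of strategies and maps each strategy profile to an outcome $(\nu_i,K_i)_{i=1}^N$. Here $\nu_i$ is a measure on prices: a mass $\nu_i(dp)$ of consumers, selected independently of their values, is offered good $i$ at price $p$. Writing $|\nu_i|$ for total mass, we require
$$\sum_i|\nu_i|\le1,\qquad K_i\ge f_i|\nu_i|.$$
Firm $i$ earns $\int(p-\theta_i)D_i\,d\nu_i-K_i$, and consumers obtain $\sum_i\int S_i\,d\nu_i$. The outlay $K_i$ equals $f_i|\nu_i|$ when one seller is chosen by lottery. Larger outlays represent duplicated fixed costs or waste. Lotteries over outcomes are again outcomes. Each firm has an opt-out strategy that yields $\nu_i=0$ and $K_i=0$.

### 2.3 Example Indirect Mechanisms

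**Example 1 (Bertrand competition under a cap).** Each firm opts out or posts a price no higher than $\bar p$. The firm with the lowest price serves the market, with ties broken at random.

**Example 2 (Quantity competition).** Firms selling the same good choose outputs. Each $\nu_i$ places mass equal to $i$'s share of output at the market-clearing price, and each producer pays its fixed cost.

**Example 3 (Second-price franchise auction).** The lowest bidder serves the market at a price no higher than the second-lowest bid.

**Discussion.** Each consumer is offered one good. For identical goods this is no restriction, since only the cheapest offer matters. For distinct goods it describes a franchise or an exclusive formulary. Section 7.2 lets consumers choose among differentiated goods.

### 2.4 Defining Efficiency

Fix $\alpha\in[0,1]$. Welfare $W$ is expected consumer surplus plus $\alpha$ times expected total profit. A mechanism is *efficient* if it has a Bayes-Nash equilibrium that maximizes $W$ among all mechanisms and equilibria. Equilibrium requires almost every type to best respond.

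## 3 Efficiency of Price Caps

**Definition 1.** In a *yardstick cap mechanism*, each firm posts a price or opts out. The regulator then draws $\omega$ from an announced distribution and gives firm $i$ a weak or strict cap $\bar p_i(p_{-i},\omega)$ that is nondecreasing in its rivals' prices. At most one firm meets its cap, and that firm serves the market at its posted price.

Up to the random draw, these are the mechanisms of Yang and Zentefis (2023) with the lump sums removed. We impose two conditions on each firm.

**Assumption 1.** The markup $\mu$ is nonincreasing and concave. Equivalently, $\rho$ is at most one and nonincreasing.

**Assumption 2.** With $\bar\rho=\rho(\underline\theta)$ and $\gamma=g'/g$, for all $\theta\in\Theta$,
$$\alpha+\bar\rho\,\mu(\theta)\max\{\gamma(\theta),0\}\le2(1-\bar\rho).$$

Assumption 1 covers linear and exponential demand and every demand $(1-p/\bar v)^\xi$ with $\xi>0$. Assumption 2 holds whenever $\alpha=0$ and $g$ is nonincreasing. With linear demand, it holds for every $\alpha$ if $g$ is nonincreasing, and for $\alpha=0$ if merely $(\bar v-\theta)^2g(\theta)$ is nonincreasing.

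**Theorem 1.** *Under Assumptions 1 and 2, some yardstick cap mechanism is efficient.*

**Theorem 2.** *Suppose also that $N\ge2$, firms are symmetric, and $g/(1-G)$ is nondecreasing. Then Bertrand competition under the cap $p^0(z^*)$ is efficient, where $z^*$ is defined in Section 5.1. If the inequality in Assumption 2 is always strict, every efficient mechanism is equivalent to this one: almost surely, sales are made by the same firm at the same price.*

Under Theorem 2, the regulator announces one number and does nothing else. It cannot gain by splitting the market, rationing, or making the winner's price depend on its rivals' reports. In the strict case, Examples 2 and 3 are inefficient whatever caps are added to them.

## 4 Proof of Theorem 1

Fix a mechanism and an equilibrium. Let $\bar\nu_\theta$ be a firm's expected price measure given its type. Its interim market share, sales, and contribution to consumer surplus are
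$$X(\theta)=|\bar\nu_\theta|,\qquad Q(\theta)=\int D\,d\bar\nu_\theta,\qquad C(\theta)=\int S\,d\bar\nu_\theta.$$
Let $U(\theta)$ be its interim profit. By the usual envelope argument, $U$ agrees almost everywhere with a nonnegative convex Lipschitz function, also denoted $U$. Almost everywhere,
$$U'=-Q,\qquad U(\theta)\le\int\pi(p,\theta)\,d\bar\nu_\theta. \tag{1}$$
If $Q=0$, then $C=U=0$. The firm contributes $\int(C+\alpha U)g$ to welfare. Throughout, $\beta=1-\bar\rho$.

The first lemma gives a condition under which a Ramsey first-order condition identifies a global maximum.

**Lemma 1.** *Under Assumption 1, $S\le\rho\mu D$. Moreover, for real $a$ and $c$, let*
$$L(p)=S(p)+(ap-c)D(p),\qquad F(p)=\frac{L'(p)}{|D'(p)|}=c-ap+(a-1)\mu(p).$$
*If $F(p_0)=0$ and $L(p_0)\ge0$, then $F\ge0$ on $[0,p_0]$ and $p_0$ maximizes $L$ on $\mathbb R_+$. The maximizer is unique if $L(p_0)>0$.*

The second lemma shows that one price can replace any lottery over prices.

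**Lemma 2.** *Under Assumption 1, for $w\ge\underline\theta$, the function $\eta(w)+\beta w$ is nonincreasing and $\eta(w)\le\bar\rho\mu(w)$. For almost every $\theta$ with $Q(\theta)>0$, the number $w=\theta+U/Q$ lies in the domain of $p^0$, and*
$$C\le\eta(w)Q,\qquad Q\le X\,D(p^0(w)).$$

Call $(x,b)$ a *monotone schedule* if:

- the share $x:\Theta\to[0,1]$ is nonincreasing and the price $b\le p^m$ is nondecreasing;
- both are right-continuous;
- the profit $\tilde U(\theta)=x(\theta)\pi(b(\theta),\theta)$ is nonnegative and absolutely continuous, with $\tilde U'=-xD(b)$.

**Lemma 3.** *Under Assumptions 1 and 2, there is a monotone schedule with $x\le X$ almost everywhere and*
$$\int(xS(b)+\alpha\tilde U)g\ge\int(C+\alpha U)g.$$

*Proof.* If $U\equiv0$, take $x=0$ and $b=p^m$. Otherwise let $z=\sup\{\theta:U(\theta)>0\}$, and take $Q$ to be minus the right derivative of $U$. On $[\underline\theta,z)$, the point $w=\theta+U/Q$ is the zero of the tangent to $U$, so it is nondecreasing by convexity. Define
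$$b=\min\{p^0(w),p^m(\theta)\},\qquad \tilde w=b-f/D(b).$$
Both functions are nondecreasing, $b=p^0(\tilde w)$, and $\theta<\tilde w\le w$. Set
$$\tilde U(\theta)=U(\underline\theta)\exp\Big(-\int_{\underline\theta}^\theta\frac{du}{\tilde w(u)-u}\Big),\qquad x=\frac{\tilde U}{\pi(b,\theta)}.$$
Since $U$ satisfies the same formula with $w$ in place of $\tilde w$, we have $\tilde U\le U$. Also, $\pi(b,\theta)=(\tilde w-\theta)D(b)$, so $\tilde Q:=xD(b)=-\tilde U'$. If $z<\overline\theta$, put $x=0$ and $b=p^m$ on $[z,\overline\theta]$. Otherwise use left limits at $\overline\theta$.

*Shares.* Where $b=p^0(w)$, Lemma 2 gives $x\le U/\pi(b,\theta)=Q/D(b)\le X$. Where $b=p^m$, (1) gives $x\le U/\pi(p^m,\theta)\le X$.

*Monotonicity.* For $u<u'<z$, we have $b(u)\le b(u')\le p^m(u')$. Hence
$$\pi(b(u'),u')\ge\pi(b(u),u')=\pi(b(u),u)\Big(1-\frac{u'-u}{\tilde w(u)-u}\Big).$$
Multiplying along a partition and refining it gives $\pi(b(u'),u')/\pi(b(u),u)\ge\tilde U(u')/\tilde U(u)$. So $x$ is nonincreasing.

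*Welfare.* Let $\Delta=U-\tilde U\ge0$ and $J=\eta(\tilde w)+\beta(\tilde w-\theta)$. By Lemma 2, $J+\beta\theta$ is nonincreasing, $0\le J\le\bar\rho\mu(\theta)$, and
$$xS(b)-C\ \ge\ \eta(\tilde w)(\tilde Q-Q)+\beta(w-\tilde w)Q\ =\ J\Delta'+\beta\Delta.$$
Integrate by parts, using $\Delta(\underline\theta)=0$ and $dJ\le-\beta\,d\theta$. The welfare gain is at least
$$\int_{\underline\theta}^z\big(J\Delta'+(\beta-\alpha)\Delta\big)g\ \ge\ \int_{\underline\theta}^z(2\beta-\alpha-\gamma J)\,\Delta g,$$
which is nonnegative by Assumption 2. ∎

Call $(x_i)_{i=1}^N$ *feasible* if these are the interim shares of some rule that divides at most the whole market.

**Lemma 4.** *Any profile of monotone schedules with feasible shares is the equilibrium outcome of a yardstick cap mechanism.*

Lowering shares preserves feasibility. By Lemma 3, it therefore suffices to maximize welfare over feasible profiles of monotone schedules. By Helly's theorem, a maximizing sequence has a pointwise convergent subsequence. The defining conditions and welfare pass to the limit by dominated convergence, after taking right-continuous versions. Feasibility passes to the limit because the set of division rules is weak* compact. Lemma 4 implements the limit. ∎

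## 5 Proof of Theorem 2

### 5.1 Equilibrium and the Cap

Let $x=(1-G)^{N-1}$ and $H=-x'/x=(N-1)g/(1-G)$. The next lemma uses neither assumption nor the hazard rate condition.

**Lemma 5.** *For each cutoff $z\in(\underline\theta,\overline\theta]$ there is a continuous function $b=b_z$ on $[\underline\theta,z]$, with $b(z)=p^0(z)$, $b<p^m$, and $b'>0$ on $[\underline\theta,z)$, such that*
$$x(\theta)\pi(b(\theta),\theta)=\int_\theta^z xD(b). \tag{2}$$
*Under the cap $p^0(z)$, it is an equilibrium for types below $z$ to post $b$ and for the others to opt out. The price $b_z(\theta)$ is continuous and nondecreasing in $z$.*

Along this equilibrium, write
$$q=D(b),\qquad \Pi=\pi(b,\theta),\qquad n=\mu(b)-(b-\theta).$$
We have $0<n\le\mu(b)$. Since $b_z\le b_{\overline\theta}$, the function $n$ is bounded away from zero uniformly in $z$. Define $\Lambda=\Lambda_z$, $h$ and $a$ by the linear differential equation
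$$\Lambda'=(a-\alpha)g,\qquad a=\frac{\mu(b)-h}{n},\qquad h=\frac\Lambda g,\qquad \Lambda(\underline\theta)=0. \tag{3}$$
Its solution is
$$\Lambda_z(\theta)=\int_{\underline\theta}^\theta\Big(\frac{\mu(b(u))}{n(u)}-\alpha\Big)\exp\Big(-\int_u^\theta\frac1n\Big)g(u)\,du\ \ge0. \tag{4}$$
It measures the welfare cost of the extra rent that lower types must receive when type $\theta$'s rent rises. Let
$$e(z)=\eta(z)g(z)-\Lambda_z(z).$$
This function is continuous, and it is positive near $\underline\theta$. **Define $z^*$ as the smallest zero of $e$, or as $\overline\theta$ if there is none.**

Finally, define the Ramsey objective and the *score*:
$$\ell(p,\theta)=S(p)+a(\theta)\pi(p,\theta)-h(\theta)D(p),\qquad \sigma(\theta)=\ell(b(\theta),\theta).$$
The definition of $a$ says that $\ell_p(b(\theta),\theta)=0$. Also, $\sigma(z)$ has the sign of $e(z)$.

### 5.2 The Score Is Decreasing

For $\theta<z$, with $\mu$ evaluated at $b$, let
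$$r=\frac\Pi q,\qquad t=1-\frac n\mu,\qquad k=-\mu'(b),\qquad \tau=\frac r{r+n}.$$
Differentiating (2) gives $\Pi'=H\Pi-q$. Since $\pi_p=q(1-t)$, it follows that
$$b'=\frac{Hr}{1-t},\qquad \frac{r'}r=H-\frac1r+\frac{b'}\mu,\qquad t'=\frac{b'(1+tk)-1}\mu. \tag{5}$$

The key estimate bounds equilibrium pass-through.

**Lemma 6.** *Under Assumption 1, if $H$ is nondecreasing, then $\Phi:=b'\tau(1+tk)<1$ on $[\underline\theta,z)$.*

*Proof.* Let $R=r/(1-t)$. Suppose $\Phi\ge1$ at some point. There, $b'(1+tk)-1\ge n/r$, so (5) gives $t'\ge(1-t)/r>0$ and
$$\frac{R'}R=\frac{r'}r+\frac{t'}{1-t}\ge H+\frac{b'}\mu>0.$$
Now
$$\Phi=HR\cdot\frac R{R+\mu}\cdot(1+tk).$$
Here $H$ and $k\ge0$ are nondecreasing in $\theta$, and $\mu(b)$ is nonincreasing. Hence $\Phi'>0$ wherever $\Phi\ge1$. Once $\Phi$ reaches one, it therefore stays at least one, and $R$ increases all the way to $z$. But $R\to0$ as $\theta\to z$, because $\Pi\to0$ and $n$ stays away from zero. This is a contradiction. ∎

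Differentiating $an=\mu-h$ gives $na'=Ab'-B$, where
$$A=a-(1-a)k,\qquad B=a+h'=2a-\alpha-\gamma h.$$
Since $\ell_p=0$ at $b$, we have $\sigma'=a'\Pi-Bq$. Therefore
$$\sigma'=-\frac{\Pi+nq}n\,(B-Ab'\tau). \tag{6}$$

**Lemma 7.** *Under the hypotheses of Theorem 2, if $e(z)\ge0$, then $a\ge\beta$, the score is nonnegative and nonincreasing, and $b(\theta)$ maximizes $\ell(\cdot,\theta)$. If Assumption 2 is strict, then on $[\underline\theta,z)$ the score is positive and strictly decreasing, and the maximizer is unique.*

*Proof.* Fix $\theta<z$ and substitute $h=\mu-an$. Holding the equilibrium quantities fixed, $Y(a):=B-Ab'\tau$ is affine in $a$. We evaluate it at two points.

At $a_0=\mu/n\ge1$, we have $h=0$ and $A=a_0(1+tk)$. Thus $Y(a_0)=a_0(2-\Phi)-\alpha>0$ by Lemma 6.

At $a=\beta$, we use that $-\mu'\ge\beta/\bar\rho$ at all prices above $\underline\theta$. This gives $A=\beta-\bar\rho k\le0$ and
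$$0\le h=\bar\rho\mu(b)+\beta(b-\theta)\le\bar\rho\mu(\theta).$$
By Assumption 2, $Y(\beta)\ge B\ge0$ at this point.

The actual value of $a$ is at most $a_0$, because $\Lambda\ge0$. So (6) gives $\sigma'\le0$ wherever $a\ge\beta$.

Now suppose $a<\beta$. We can write
$$\sigma=S(b)-\mu q+a(\Pi+nq).$$
Since $S(b)\le\bar\rho\mu q$ and $\Pi+nq\le\mu q$, this implies
$$\sigma\le-(\beta-a)(\Pi+nq)<0.$$
Also $A\le0$, so $Y(a)\ge B\ge-|2+\gamma n|(\beta-a)$. By (6), $\sigma'\le M|\sigma|$ for a constant $M$.

Combining the two cases, $\sigma'\le-M\sigma$ wherever $\sigma<0$. By Gronwall's inequality, a negative score at any type would force $\sigma(z)<0$, contrary to $e(z)\ge0$. Hence $\sigma\ge0$, $a\ge\beta$ and $\sigma'\le0$ throughout.

With $c=a\theta+h$, the function $\ell+af$ is the function $L$ of Lemma 1, and $L(b)=\sigma+af\ge0$. So $b(\theta)$ is a global maximizer. If Assumption 2 is strict, then $Y(\beta)>0$, so $\sigma'<0$ and the remaining claims follow. ∎

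### 5.3 Comparison with All Mechanisms

Take $z=z^*$, and consider any mechanism and equilibrium. For each firm, integration by parts using (1) and (3) gives
$$\int_{\underline\theta}^z(C+\alpha U)g=\int_{\underline\theta}^z(C+aU-hQ)g-\Lambda(z)U(z). \tag{7}$$
Since $a\ge0$, (1) and Lemma 7 imply
$$C+aU-hQ\le\int\ell(p,\theta)\,d\bar\nu_\theta\le X\sigma.$$

If $z<\overline\theta$, we must also bound the contribution of higher types. Lemma 2 gives $C\le\eta(\theta)Q-\beta U$. Integrating by parts,
$$\int_z^{\overline\theta}(C+\alpha U)g\le\eta(z)g(z)U(z)+\int_z^{\overline\theta}(\eta'+\gamma\eta+\alpha-\beta)\,Ug. \tag{8}$$
The last integral is nonpositive, by $\eta'\le-\beta$, $\eta\le\bar\rho\mu$ and Assumption 2. The first term equals $\Lambda(z)U(z)$ because $e(z)=0$, so it cancels the last term of (7). If $z=\overline\theta$, the last term of (7) is nonpositive and can be dropped.

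Summing over firms, and using that shares add up to at most one,
$$W\le\sum_i\int_{\underline\theta}^zX_i\,\sigma g\le\mathbb E\Big[\max_i\sigma(\theta_i)\mathbf 1\{\theta_i<z\}\Big]. \tag{9}$$
In the equilibrium of Lemma 5, $U(z)=0$, every seller charges $b(\theta)$, nothing is wasted, and the lowest-cost firm has the highest score. So that equilibrium attains the bound.

Suppose Assumption 2 is strict. Equality in (9) then requires the lowest-cost firm to serve the whole market whenever its cost is below $z$, and to do so at the unique maximizer $b(\theta)$. Equality in (8) requires $U=0$, and hence $Q=0$, above $z$. ∎

## 6 Price Cap Example and Properties

### 6.1 Example

Let $D(p)=1-p$ and $f=\alpha=0$, and let costs be uniform on $[0,\overline\theta]$ with $\overline\theta<1$. Theorem 2 applies in its strict form, and the cap equals $z^*$. Appendix C shows that, for every $N\ge2$,
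$$\min\{\overline\theta,\ 1/3\}\le z^*\le\min\{\overline\theta,\ 1-e^{-1/2}\},$$
and that $z^*$ tends to the upper bound as $N\to\infty$.

If $\overline\theta\le1/3$, then $z^*=\overline\theta$. The cap is redundant, because a price above $b(\overline\theta)$ never wins. No regulation can then improve even on an unregulated duopoly. If $\overline\theta>1-e^{-1/2}\approx0.393$, the cap binds however many firms there are. With transfers, by contrast, the lowest-cost firm would charge $2\theta$ and would operate whenever $\theta<1/2$.

### 6.2 Properties of the Cap

With transfers, the cutoff type in a symmetric market for one good does not depend on $N$. This fails without them.

**Proposition 1.** *Under the hypotheses of Theorem 2, the cutoff $z^*$ is nondecreasing in $\alpha$ and in $N$. It is strictly increasing in $N$ as long as $z^*<\overline\theta$.*

Competition thus substitutes for regulation. More rivals mean lower markups, and a lower markup makes it cheaper to deliver one more unit of rent.

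## 7 Extensions

### 7.1 General Demand

We now drop Assumptions 1 and 2 and the hazard rate condition. Firms are symmetric and $N\ge2$. Equations (2)–(7) remain valid.

**Theorem 3.** *Consider the following conditions on $[\underline\theta,z)$:*

1. *$a\ge0$, and $b_z(\theta)$ maximizes $\ell(\cdot,\theta)$;*
2. *$\sigma$ is nonnegative and nonincreasing.*

*The unregulated Bertrand equilibrium $b_{\overline\theta}$ is efficient if and only if both hold for $z=\overline\theta$. For $z<\overline\theta$, both conditions and $e(z)=0$ are necessary for $b_z$ to be efficient.*

The first corollary covers logit and normal demand, which violate Assumption 1.

**Corollary 1.** *Suppose $\mu'$ is bounded below. Let $\theta_i=\theta_0+\varepsilon u_i$, where type $\theta_0$ is profitable as a monopolist and the $u_i$ have a fixed positive, log-concave, $C^1$ density on $[0,1]$. For all small $\varepsilon>0$, unregulated Bertrand competition is efficient for every $N\ge2$ and every $\alpha$.*

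The second shows that Theorem 2 needs some restriction on curvature.

**Corollary 2.** *If $f=0$ and $(S/D)''>0$, as with logit demand, then no equilibrium $b_z$ with $z<\overline\theta$ is efficient.*

### 7.2 Horizontal Differentiation

Two forms of differentiation can also be solved. In both, firms have the same cost distribution, there are no fixed costs, and consumers choose among goods.

First, suppose that each consumer regards only a random set $\mathcal A$ of the goods as acceptable, and regards those goods as identical. The set is exchangeable and independent of her value. We allow mechanisms to treat each set separately. Let
$$x(\theta)=\sum_{j\ge1}\Pr(1\in\mathcal A,\ |\mathcal A|=j)\,(1-G(\theta))^{j-1}.$$

**Proposition 2.** *Under Assumptions 1 and 2, if $-x'/x$ is positive and nondecreasing on $[\underline\theta,\overline\theta)$, then price competition under a single cap is efficient.*

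*Proof.* Use this $x$ in Section 5. Lemmas 5–7 need only the stated properties of $H=-x'/x$. Bound (9) becomes $\mathbb E[\max_{i\in\mathcal A}\sigma(\theta_i)\mathbf 1\{\theta_i<z\}]$, with an empty maximum equal to zero. It is attained when each consumer takes her cheapest acceptable offer. ∎

The condition on $x$ holds, for example, if costs are uniform and each good is acceptable independently with the same probability.

Second, consider the discrete choice model of Yang and Zentefis (2023). Values are $v_i=\bar u+\epsilon_i$, where $\epsilon\ge0$ is exchangeable and integrable, with atomless pairwise differences. Suppose $\phi=\theta+(1-\alpha)G/g$ is nondecreasing and at most $\bar u$. With transfers, their solution has consumers choose at prices $\phi(\theta_i)$ and leaves each firm the rent $U(\theta)=\int_\theta^{\overline\theta}Q$. Let $d_i(\theta_1,\dots,\theta_N)$ be the resulting market shares. The next result is a counterpart, for continuous types and any symmetric taste distribution, of the finding of Saban and Weintraub (2021).

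**Proposition 3.** *There is a continuous function $\psi$ such that setting the prices*
$$p_i=\phi(\theta_i)+\sum_j\psi(\theta_j)\,d_j$$
*on the basis of reported costs implements the same allocation and payoffs without transfers, provided these prices lie in $[0,\bar u]$.*

The function $\psi$ is unaffected by $\bar u$ and is only translated by a common shift in costs. So the proviso holds when the level of costs, and the excess of $\bar u$ over it, are large.

## 8 Conclusion

A regulator who cannot use transfers can still be confined to simple instruments without loss. Under our conditions, yardstick caps suffice for asymmetric firms. For symmetric firms, Demsetz's auction with a reserve price is the efficient mechanism, and when cost uncertainty is small even the reserve is unnecessary.

Two cases remain open. One is to find the efficient mechanism when demand curvature makes a binding cap inefficient, as in Corollary 2. The other combines smooth horizontal differentiation with elastic total demand, where a firm's Ramsey price generally depends on its rivals' costs.

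---

# Appendix

## A Omitted Proofs for Section 4

### A.1 Proof of Lemma 1

Since $(\mu D)'=-D/\rho$ and $\rho$ is nonincreasing,
$$S(p)=\int_p^{\bar v}\rho\cdot(-\mu D)'\le\rho(p)\mu(p)D(p).$$
At $p_0$, therefore, $0\le L=S+(a-1)\mu D\le(a-1+\rho)\mu D$. It follows that $F'(p_0)=-(a-1+\rho)/\rho\le0$, strictly if $L(p_0)>0$.

If $a\ge1$, then $F$ is strictly decreasing and the claims follow. If $a<1$, then $F$ is convex, so $F\ge0$ to the left of $p_0$. To the right, $L$ first falls and then possibly rises to its limit at $\bar v$. That limit is $0\le L(p_0)$, and $L=0$ from $\bar v$ on. When $L(p_0)>0$, the inequality $F'(p_0)<0$ makes these comparisons strict. ∎

### A.2 Proof of Lemma 2

Lemma 1 gives $\eta(w)\le\bar\rho\mu(p^0(w))\le\bar\rho\mu(w)$. Suppose $p^0(w)<p^m(w)$, and let $n=\mu-p^0+w\in(0,\mu]$, with $\mu$ evaluated at $p^0$. Then $dp^0/dw=\mu/n$ and $(S/D)'=\eta/\mu-1$. Hence
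$$-\eta'(w)=a:=\frac{\mu-\eta}n\ge1-\frac\eta\mu\ge\beta.$$
Continuity extends the monotonicity claim to a cost $w$ with $p^0(w)=p^m(w)$.

Now let $w=\theta+U/Q$. By (1),
$$\int\pi(p,w)\,d\bar\nu_\theta\ge U-(w-\theta)Q=0. \tag{10}$$
Profit is concave in quantity, so cost $w$ at least breaks even at the average quantity $Q/X>0$. Thus $p^0(w)$ exists and $Q/X\le D(p^0(w))$.

If $p^0(w)=p^m(w)$, then (10) concentrates $\bar\nu_\theta$ on that price, and $C=\eta(w)Q$. Otherwise, apply Lemma 1 with $c=aw+\eta(w)$. We have $F(p^0)=0$ and $L(p^0)=af\ge0$, so
$$S(p)+a\pi(p,w)\le\eta(w)D(p)\quad\text{for all }p.$$
Integrating against $\bar\nu_\theta$ and using (10) gives $C\le\eta(w)Q$. ∎

### A.3 Proof of Lemma 4

*Step 1: Best responses.* For a price $p$, let $\vartheta$ be the first type with $b(\vartheta)\ge p$, if there is one. The function $\tilde U(\theta)-x(\vartheta)\pi(p,\theta)$ has derivative $x(\vartheta)D(p)-x(\theta)D(b(\theta))$. This is nonpositive below $\vartheta$ and nonnegative above it. At $\vartheta$ the function is nonnegative, since $p\le b(\vartheta)\le p^m(\vartheta)$. Therefore
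$$x(\vartheta)\pi(p,\theta)\le\tilde U(\theta)\quad\text{for all }\theta. \tag{11}$$
If $\theta<\overline\theta$ and $x(\theta)>0$, then $\tilde U(\theta)>0$, and (11) with $p=b(\theta)$ gives $x(\vartheta)=x(\theta)$. So active types who share a price also share a value of $x$.

It thus suffices to construct a mechanism in which $p$ wins with probability $x(\vartheta)$ when $\vartheta<\overline\theta$, and with probability zero otherwise. Types with $x=0$ opt out.

*Step 2: Priority rules.* This step is a continuum version of the decomposition in Manelli and Vincent (2010) and Cai, Daskalakis and Weinberg (2011). Andreyanov, Krasikov and Suzdaltsev (2026) use related curves.

A *path* is a vector $y$ of nondecreasing 1-Lipschitz functions $y_i:[0,N]\to[0,1]$ with $y_i(0)=0$. Given ranks $u_i\in[0,1]$, the path calls firm $i$ at time $T_i(u_i)=\inf\{s:y_i(s)>u_i\}$, or never if this set is empty. The firm called strictly first wins. Against independent uniform ranks, rank $u$ wins with probability
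$$x_i^y(u)=\mathbf 1\{u<y_i(N)\}\prod_{j\ne i}\big(1-y_j(T_i(u))\big),$$
which is nonincreasing and right-continuous. We claim that $(\hat x_i)=(x_i\circ G_i^{-1})$ is a mixture of the profiles $x^y$.

Paths form a compact set under uniform convergence. For continuous $\psi$, the integral
$$\int_0^1\psi\,x_i^y=\int_0^N\psi(y_i)\prod_{j\ne i}(1-y_j)\,dy_i$$
is continuous in $y$. So the mixtures form a convex, weak* compact subset of $(L^\infty)^N$. If $\hat x$ lay outside it, separation would give step functions $\psi_i$ with
$$\sum_i\int\psi_i\hat x_i>\max_y\sum_i\int\psi_ix_i^y.$$

Following Myerson (1981), let $\bar\psi_i$ be the derivative of the least concave majorant of $\int_0^u\psi_i$. Monotonicity and feasibility give
$$\sum_i\int\psi_i\hat x_i\le\sum_i\int\bar\psi_i\hat x_i\le\mathbb E\max_i\bar\psi_i(u_i)^+.$$
Consider the path that traverses the positive steps of all the $\bar\psi_i$ one at a time, in decreasing order of height. It selects a firm with the highest positive $\bar\psi_i$. Each $x_i^y$ is constant on each maximal step, over which $\psi_i$ and $\bar\psi_i$ have equal integrals. This path attains the right-hand side, a contradiction. The claim follows, and by right-continuity the mixture equals $\hat x_i$ at every $u<1$.

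*Step 3: Caps.* Treat opting out as the price $\infty$, and let $\Gamma_i$ be the distribution of firm $i$'s intended price. The regulator draws a path from the mixture, together with independent uniform variables $\zeta_i$. It gives the price $p$ the rank $(1-\zeta_i)\Gamma_i(p-)+\zeta_i\Gamma_i(p)$. The firm called first serves the market, unless it opted out, in which case nobody does.

Under the intended strategies, ranks are independent and uniform, so each price wins with the probability required in Step 1. For each draw, a firm's winning prices form an initial interval that expands as its rivals' prices rise. This is a yardstick cap. ∎

## B Proof of Lemma 5

Let $\pi^m(\theta)$ be monopoly profit. For $0\le\Pi\le\pi^m(\theta)$, let $q(\Pi,\theta)$ be demand at the unique price $p\le p^m(\theta)$ that yields profit $\Pi$. This function is continuous, decreasing in $\Pi$, and smooth where $\Pi<\pi^m$.

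For $z<\overline\theta$, solve $\Pi'=H\Pi-q(\Pi,\theta)$ backward from $\Pi(z)=0$. The solution is positive below $z$. It cannot reach $\pi^m$, because at a contact point $(\pi^m-\Pi)'=-H\Pi<0$, so the gap widens as we move backward. The corresponding price $b$ satisfies (2), and $\pi_pb'=H\Pi>0$.

Write $U_z=x\Pi_z$. For $z'<z$, solutions do not cross, so $U_z-U_{z'}\ge0$ on $[\underline\theta,z']$. This difference is nondecreasing in $\theta$, because $q$ decreases in $\Pi$. Hence
$$0\le U_z-U_{z'}\le U_z(z')\le D(0)(z-z'). \tag{12}$$
This gives monotonicity and continuity in $z$, and a limit as $z\uparrow\overline\theta$. The limit satisfies (2), and so $\Pi\le D(0)(\overline\theta-\theta)$. It has $\Pi<\pi^m$ by the same contact argument.

A price $b(\vartheta)$ wins with probability $x(\vartheta)$, and a price below $b(\underline\theta)$ wins with probability $x(\underline\theta)$. The argument for (11) shows that no deviation is profitable. ∎

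## C Omitted Proofs for Section 6

*A comparison.* Let $b$ and $\hat b$ be continuous price schedules below $p^m$, with solutions $\Lambda$ and $\hat\Lambda$ of (3). Form $F$ from the functions $a$ and $c=a\theta+h$ belonging to $b$. Suppose that $F(\hat b(\theta))\ge0$ for all $\theta$. This says $a\hat n\ge\mu(\hat b)-h$, so
$$(\Lambda-\hat\Lambda)'\ge-(\Lambda-\hat\Lambda)/\hat n.$$
Hence $\hat\Lambda(z)\le\Lambda(z)$, strictly if $F(\hat b)>0$ somewhere. By Lemmas 1 and 7, the hypothesis holds whenever $b=b_z$, $z\le z^*$ and $\hat b\le b$.

*Proof of Proposition 1.* By (4), $e$ is nondecreasing in $\alpha$, and hence so is $z^*$.

Now fix $z\le z_N^*$ with $z<\overline\theta$. Adding a firm raises $H$. Comparing solutions of $\Pi'=H\Pi-q$ backward from $z$ shows that every type below $z$ then posts a strictly lower price. Near $\underline\theta$ we have $a>1$, so $F$ is strictly decreasing there and the comparison is strict. Thus $e_{N+1}(z)>e_N(z)\ge0$ for all such $z$, which proves both claims about $N$. ∎

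*The example.* Here $\eta(z)=(1-z)/2$, and (3) reads $h'=(1-b-h)/(1-2b+\theta)$.

For $\hat b=\theta$, the solution is $\hat h=-(1-\theta)\ln(1-\theta)$. The comparison gives $\hat h(z^*)\le\eta(z^*)$, so $z^*\le1-e^{-1/2}$.

For the constant price $z<1/3$, the solution has
$$a=\frac{(1-z)(1-2z)}{(1-2z+\theta)^2}\ge\frac12,\qquad h(z)=z.$$
Then $F'=1-2a\le0$, so the comparison applies with $\hat b=b_z\le z$. It gives $h_z(z)\le z<\eta(z)$, and thus $z^*\ge\min\{\overline\theta,1/3\}$.

Finally, (2) gives $\Pi\le1/H(0)$, which tends to zero as $N\to\infty$. So $b_z(\theta)\to\theta$ and $h_z\to\hat h$ uniformly, and the limit of $z^*$ follows. ∎

## D Omitted Proofs for Section 7

### D.1 Proof of Theorem 3

For $z=\overline\theta$, conditions 1 and 2 are all that Section 5.3 uses, so they are sufficient.

For necessity, fix a price $p'$ and smooth functions $\chi_1,\chi_2,\chi_3\ge0$. Let $\chi_1$, $\chi_2$ and $\chi_3'$ have compact support in $(\underline\theta,z)$, and let $\chi_3(\underline\theta)=0$. For small $\varepsilon>0$, consider the direct mechanism in which a type $\theta<z$:

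- has share $x_\varepsilon=x-\varepsilon\chi_3'/g$;
- wastes $\varepsilon\chi_2$;
- offers the price $p'$ to a fraction $\varepsilon\chi_1$ of its customers, and $b_\varepsilon(\theta)$ to the rest.

Higher types receive nothing. The price $b_\varepsilon$ equals $b$ near $z$ and is determined elsewhere by $U'=-Q$. Since $\pi_p>0$, this is a regular differential equation for $U$, and $b_\varepsilon=b+O(\varepsilon)$ in $C^1$. The unperturbed share and sales have strictly negative derivatives, so both remain decreasing. The mechanism is therefore incentive compatible and individually rational.

It is also feasible. By Border (1991), a nonincreasing common interim share $\hat x\ge0$ is feasible if
$$N\int_{\underline\theta}^\theta\hat x\,g\le1-(1-G(\theta))^N\quad\text{for all }\theta,$$
and the perturbation lowers the left side by $N\varepsilon\chi_3(\theta)$.

By (7) and $\ell_p=0$, the derivative of $W/N$ at $\varepsilon=0$ is
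$$\int\Big[\chi_1x\big(\ell(p',\theta)-\sigma\big)-a\chi_2\Big]g-\int\chi_3'\,\sigma.$$
Efficiency makes this nonpositive. Varying $\chi_1$, $\chi_2$ and $p'$ gives condition 1. Nondecreasing choices of $\chi_3$ give $\sigma\ge0$, and compactly supported choices give $\sigma'\le0$.

In particular, $e(z)\ge0$. If $z<\overline\theta$, raise the cutoff by $\delta$. By (12), prices on $[\underline\theta,z]$ change by $O(\delta)$. By (7) and $\ell_p=0$, $W/N$ changes by
$$\delta\,x(z)\big[S(p^0(z))g(z)-\Lambda(z)D(p^0(z))\big]+o(\delta).$$
The bracket equals $D(p^0(z))\,e(z)$, so efficiency requires $e(z)=0$. ∎

### D.2 Proof of Corollary 1

Take $z=\overline\theta$. All limits below are as $\varepsilon\to0$ and are uniform in $\theta$, $N$ and $\alpha$. By (2), $\Pi\le D(0)\varepsilon$. Hence $b\to p^0(\theta_0)$, $\tau\to0$, and $\mu/n$ tends to a constant $a^*\ge1$.

Let $\bar a=\max\mu/n$. By (3), $h\le(\bar a-\alpha)G/g=O(\varepsilon)$. So $a\to a^*$ and $\sigma\to S(p^0(\theta_0))>0$. Log-concavity gives $\gamma G/g\le1$, so $B\ge2a-\bar a\to a^*$.

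Log-concavity also makes $H$ nondecreasing, so (2) gives $H\Pi\le q$, and (5) gives $b'\le\bar a$. Thus $Ab'\tau\to0$, and $\sigma'<0$ by (6).

Finally, $F'=-1+(1-a)(1-\mu')$ is negative at all prices for small $\varepsilon$, because $a\to a^*\ge1$ and $1-\mu'$ is positive and bounded. So $b(\theta)$ maximizes $\ell$, and Theorem 3 applies. ∎

### D.3 Proof of Corollary 2

Let $s=S/D$, and suppose $b_z$ is efficient with $z<\overline\theta$. By Theorem 3, $h(z)=s(z)$, so $a(z)=1-s/\mu$. By continuity, $b(z)=z$ maximizes $\ell(\cdot,z)$, so $F'(z)=-A\le0$. Differentiating $s'=s/\mu-1$ gives $s''(z)=-A/\mu\le0$, a contradiction. For logit demand, $s'=v\ln(1+1/v)-1$ with $v$ proportional to $e^p$, so $s''>0$. ∎

### D.4 Proof of Proposition 3

Let $m=\sum_j\psi(\theta_j)d_j$. Adding $m$ to every price leaves consumers' choices unchanged as long as prices stay in $[0,\bar u]$. Interim profits equal $U$ if
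$$(\mathcal L\psi)(\theta_1):=\mathbb E[m\,d_1\mid\theta_1]=U(\theta_1)-(\phi(\theta_1)-\theta_1)Q(\theta_1).$$
The right side is continuous. On $C(\Theta)$, the operator $\mathcal L$ is multiplication by $\mathbb E[d_1^2\mid\theta_1]$ plus an integral operator with a continuous kernel. The multiplier is continuous and positive, because $d_1=1/N$ when all costs are equal. By the Fredholm alternative, $\mathcal L$ is onto if it is injective.

If $\mathcal L\psi=0$, then $\mathbb E[m^2]=N\,\mathbb E[\psi\,\mathcal L\psi]=0$, so $m\equiv0$. At equal costs $m=\psi(\theta_1)$, so $\psi=0$. A solution therefore exists. Interim sales and revenues match those of the mechanism with transfers, so incentives and payoffs match as well. ∎
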